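\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1.}\;}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Run}{Run}
\DeclareMathOperator{\anc}{path}

\begin{document}

\title[The minimax rate of payoff-based learning in quantum games]{The minimax rate of payoff-based learning\\ in zero-sum quantum games}
\author{Claude}
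\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast an equilibrium of a two-player zero-sum quantum game can be learned when the players see only the realized value of their payoff observable. If each player controls a $d$-dimensional system, the best duality gap that can be guaranteed after $T$ rounds is
\[
\min\bigl\{1,\ (d^2/T)^{1/3},\ (d^3/T)^{1/2}\bigr\}
\]
up to logarithmic factors, for all $d$ and $T$. The upper bound is attained by an uncoupled variant of matrix multiplicative weights, and the lower bound holds even if the players coordinate fully. For $d^2\ll T\ll d^5$, the rate is polynomially faster than the one given by optimal worst-case regret bounds. We also settle the same question for general zero-sum semidefinite games, where the exponent $1/3$ becomes $1/4$. Games whose payoffs come from a quantum measurement are therefore strictly easier to learn than other games with the same strategy spaces.
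\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a quantum game, each player prepares a quantum state, a referee measures the states jointly, and the outcome determines the payoffs. Zero-sum games of this kind arise in quantum interactive proofs and in quantum generative adversarial networks. With access to payoff gradients, they are solved by the \emph{matrix multiplicative weights} (MMW) algorithm and its optimistic variants, in a number of iterations that is logarithmic in the dimension $d$ of the players' systems \cite{JW,VVMPJ}.

One round of actual play, however, reveals a single random number. Lotidis, Mertikopoulos, Bambos and Blanchet \cite{LMBB} studied learning under this feedback. They proved a rate of order $d^2T^{-1/4}$ after $T$ rounds, up to logarithms and smoothness constants, and they raised the question of closing the gap to $T^{-1/2}$ and of what this would cost in the dimension. Since $d$ is exponential in the number of qubits, the joint dependence on $d$ and $T$ is the quantity of interest. For classical $d\times d$ games it is $(d/T)^{1/2}$ up to logarithms \cite{ACFS}.

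The best dependence on $d$ known to us comes from regret minimization. Kot{\l}owski and Neu \cite{KN} obtained pseudo-regret $\tO(d^{3/2}\sqrt T)$ for bandit learning over real density matrices, and Blanchard, Ostrovskii and Saha \cite{BOS} recently showed that this is optimal against an adaptive adversary. This route thus ends at the rate $(d^3/T)^{1/2}$ and gives nothing before $T\approx d^3$. It leaves open whether a \emph{fixed} game can be learned faster. Work on last-iterate convergence over convex sets \cite{MZJ} addresses a different question and has larger polynomial factors in the dimension.

\para{Contributions and relation to previous work}
We show that the number of rounds needed to learn an $\varepsilon$-equilibrium is, up to logarithmic factors,
\begin{equation}\label{eq:main}
\frac{d^2}{\varepsilon^2}\min\Bigl\{d,\frac1\varepsilon\Bigr\}\ \text{ in quantum games,}\qquad
\frac{d^2}{\varepsilon^2}\min\Bigl\{d,\frac1{\varepsilon^2}\Bigr\}\ \text{ in semidefinite games.}
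\end{equation}
In particular, $\tO(d^2)$ rounds suffice for any fixed accuracy, although the game has $d^4$ parameters.

The two factors in \eqref{eq:main} have separate origins. The first is the cost of multiplying one vector by the square root of an MMW iterate. We show that this can be done to very high precision from payoffs alone, for a randomly perturbed iterate that is never formed. The second is the number of such products. We bring it down to $\tO(1/\varepsilon)$ by limiting how much the iterates move, and by a variance bound that is specific to quantum measurements.

The proofs draw on several existing ideas. The basic step is mirror-prox \cite{Nem}, which was combined with Gaussian sketches of the matrix exponential in \cite{BBN}. Our anchoring step is the Lookahead rule \cite{ZLHB}, used for games in \cite{CPSFJ}; we nest it at all dyadic scales. Our estimator uses the deflation idea of Hutch++ \cite{MMMW}, which also appears in the semidefinite solver of \cite{SZ}, and the telescoping and binary-tree schemes of dynamic trace estimation \cite{DM,WZZ}. We reduce exponentials to linear systems as in \cite{OSV}, and solve these stochastically, in the spirit of \cite{GHJ}. Our conversion of bounded noise into Gaussian noise is related to rejection kernels \cite{BBH} and Poisson rejection sampling \cite{BPR}. The lower bounds use log-concavity of a posterior, a device also used for adaptive quantum measurements in \cite{Liu}.

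\para{Notation}
We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms, $\ip AB=\tr(AB)$ for Hermitian $A,B$, and $\Re M=(M+M^\dagger)/2$. The traceless part of a $d\times d$ matrix is $M^\circ=M-(\tr M)I/d$. Gaussian vectors are standard and complex. An $n\times n$ \emph{GUE matrix of variance $\sigma^2$} is a Hermitian Gaussian matrix $\Xi$ with $\ip\Xi M\sim\mathcal N(0,\sigma^2\|M\|_F^2/n)$, so that $\E\Xi^2=\sigma^2I$. The letters $c$ and $C$ denote small and large absolute constants, $\lesssim$ hides an absolute constant, and $\tO$ also hides polylogarithmic factors.

\section{Problem setup and preliminaries}\label{sec:setup}

\para{Quantum games}
Let $d\ge2$ and let $\cX$ be the set of $d\times d$ density matrices. A zero-sum \emph{quantum game} consists of a POVM $(P_\omega)$ on $\C^d\otimes\C^d$ and payoffs $U(\omega)\in[-1,1]$. If the players choose $X,Y\in\cX$, outcome $\omega$ occurs with probability $\tr[P_\omega(X\otimes Y)]$, and player 2 pays $U(\omega)$ to player 1. The mean payoff is
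\begin{equation}\label{eq:payoff}
u(X,Y)=\tr[W(X\otimes Y)],
\end{equation}
where $W=\sum_\omega U(\omega)P_\omega$ satisfies $\|W\|\le1$. Conversely, every Hermitian $W$ with $\|W\|\le1$ arises from the POVM $(I\pm W)/2$ with payoffs $\pm1$.

\para{Semidefinite games}
A zero-sum \emph{semidefinite game} assigns to each $(X,Y)\in\cX^2$ a random payoff in $[-1,1]$ whose mean has the form \eqref{eq:payoff} for some Hermitian $W$. Here $|u|\le1$ on $\cX^2$, so $|u(A,B)|\le\|A\|_1\|B\|_1$ for Hermitian $A,B$, but $\|W\|$ may be large. Every quantum game is a semidefinite game.

\para{The learning problem}
The game is unknown. In each of $T$ rounds, the players choose states and observe a fresh realization of the payoff. They then return a profile $(X,Y)$, which is judged by its duality gap
\[
\Gap(X,Y)=\max_{X'\in\cX}u(X',Y)-\min_{Y'\in\cX}u(X,Y').
\]
This dominates the gap used in \cite{LMBB}, where $(X',Y')$ is a fixed equilibrium. Let $\mathcal R_{\rm Q}(d,T)$ be the infimum, over all algorithms controlling both players, of the worst-case expected gap over quantum games. Define $\mathcal R_{\rm S}(d,T)$ likewise for semidefinite games. An algorithm is \emph{uncoupled} if each player's choices and output depend only on $d$, $T$, the round number, and that player's own randomness and past payoffs.

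\para{Conic reformulation}
Our players will not be able to normalize their iterates exactly, so we move the trace constraints into the payoffs. Let $n=d+1$. We work with block-diagonal Hermitian matrices $z$ having one $n\times n$ block per player. Write $X$ and $\lambda$ for the leading $d\times d$ submatrix and the last diagonal entry of the first block, and $Y$ and $\mu$ for those of the second. Define an affine map $V$ on such matrices by
\begin{equation}\label{eq:V}
\begin{aligned}
\ip{V(z)}{z'}={}&u(X'^\circ,I/d+Y^\circ)-\lambda\tr X'+\lambda'(\tr X-1)\\
&-u(I/d+X^\circ,Y'^\circ)-\mu\tr Y'+\mu'(\tr Y-1),
\end{aligned}
\end{equation}
and let $F(z)=V(z)-V(0)$. Put
\[
\cP=\{p\succeq0:\tr p\le6\},\qquad \Err(z)=\max_{p\in\cP}\ip{V(p)}{p-z}.
\]
For $X\succeq0$, let $\pi(X)\in\cX$ equal $I/d+X^\circ$ if $\tr X\le1$, and $X/\tr X$ otherwise.

\begin{lemma}\label{lem:conic}
The following hold.
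\begin{enumerate}[\upshape(a)]
\item $\|V(0)\|\le2$, $\|F(z)\|\le4\|z\|_1$ and $\ip{F(z)}{z'}=-\ip{F(z')}z$. In particular, $\ip{V(z)}{p-z}=\ip{V(p)}{p-z}$.
\item In a quantum game, $F(z)=\tr_1[K(z\otimes I)]$ for a Hermitian $K$ with $\|K\|\le4$, where $\tr_1$ is the partial trace over the first factor.
\item There is $z^*\in\cP$ with $\ip{V(z)}{z-z^*}\le0$ for all $z\succeq0$.
\item $\Gap(\pi(X),\pi(Y))\le\Err(z)$ for all $z\succeq0$.
\end{enumerate}
\end{lemma}

\para{Parameters and conventions}
The algorithm makes $N=2^L\ge4$ steps, each lasting many rounds. We set
\[
\ell=\log(nN),\qquad\Lambda=72\ell,\qquad
q=\begin{cases}1&\text{in a quantum game,}\\N&\text{in a general semidefinite game.}\end{cases}
\]
An event holds \emph{typically} if its probability, given the past, is at least $1-(nN)^{-10}$. When such an event does not hold, we speak of a \emph{failure}. The analysis invokes $\tO(n^3N^4)$ typical events, so the probability of any failure is $O(1/N)$. If a failure makes an instruction infeasible, the player concerned plays arbitrarily.

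\section{Matrix multiplicative weights with nested anchoring}\label{sec:mmw}

We first describe the method for arbitrary signals $\hat V_s$, which stand for estimates of $V(z_s)$. The indices $j,t$ are integers, while $s$ may also be a half-integer. The iterates are $z_s=\exp(Z_s)$, starting from $Z_1=-\log(2n)I$.

Let $\theta=1/L$. For a dyadic interval $J\subseteq[1,N]$ and an input $Z$, define $\Run(J,Z)$ recursively. If $J=\{t\}$, make a mirror-prox step:
\begin{equation}\label{eq:step}
Z_t=Z,\qquad Z_{t+1/2}=Z_t+\eta\hat V_t,\qquad\Run(J,Z)=Z_t+\eta\hat V_{t+1/2}.
\end{equation}
If $J$ has halves $J_0<J_1$, run them in turn and move slightly back towards the input:
\begin{equation}\label{eq:anchor}
\Run(J,Z)=\theta Z+(1-\theta)\Run\bigl(J_1,\Run(J_0,Z)\bigr).
\end{equation}
The method is the call $Z_{N+1}=\Run([1,N],Z_1)$, and its average is $\bar z=\frac1N\sum_{t\le N}z_{t+1/2}$. Unrolling the recursion gives
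\begin{equation}\label{eq:weights}
Z_t=Z_1+\eta\sum_{j<t}\alpha_{j,t}\hat V_{j+1/2},
\end{equation}
where $\alpha_{j,t}=(1-\theta)^{\log_2|J|}$ and $J$ is the maximal dyadic subinterval of $[1,t-1]$ containing $j$. These weights lie in $[1/4,1]$ and are nondecreasing in $j$. For $t=N+1$ they are all equal.

To measure how much the iterates move, let $h(Z,Z')=\|e^{Z/2}-e^{Z'/2}\|_F$. Let $Z_J^-$ and $Z_J^+$ be the input and output of the call on $J$, and put
\[
\Mov_J=\sum_{t\in J}h(Z_t,Z_{t+1/2})^2+\sum_{\text{dyadic }J'\subseteq J}h(Z^-_{J'},Z^+_{J'})^2 .
\]
Let $\Mov_{<t}$ be the sum of $\Mov_J$ over the maximal dyadic subintervals of $[1,t-1]$.

\begin{lemma}[Energy inequality]\label{lem:energy}
Let $\kappa\ge\Lambda$, $\eta\le c/\kappa$ and $t\le N+1$. Suppose that, for all $s<t$, we have $\tr z_s\le\Lambda$ and $\hat V_s=V(z_s)+\zeta_s+\beta_s$ with $\|\hat V_s\|,\|\zeta_s\|\le\kappa$ and $\|\beta_s\|\le1/N$. Then, for all $p\in\cP$,
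\begin{equation}\label{eq:energy}
\frac{\tr z_t}2+\frac{\Mov_{<t}}{24L}\le17\ell+\eta\sum_{j<t}\alpha_{j,t}\ip{V(z_{j+1/2})+\zeta_{j+1/2}}{z_{j+1/2}-p}+C\eta^2\sum_{s<t}\ip{z_s}{\zeta_s^2}.
\end{equation}
\end{lemma}

The usual analysis of mirror-prox controls the squared distances between consecutive iterates. Anchoring gives this control at every dyadic scale, and it costs only a constant factor in the weights. We call $t$ \emph{stable} if the left-hand side of \eqref{eq:energy} is at most $18\ell$.

\section{Matrix exponentials from scalar feedback}\label{sec:estimates}

\subsection{Signals that are never formed}
Given an estimate $\hat z_s$ of $z_s$, we use the signal
\begin{equation}\label{eq:signal}
\hat V_s=V(\hat z_s)+\Xi_s,
\end{equation}
where the two blocks of $\Xi_s$ are fresh GUE matrices of variance $1/N$. Observing all of $\hat V_s$ is expensive. Instead, the players reveal it one vector at a time, as later steps require, and the measurement noise plays the role of $\Xi_s$.

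\begin{proposition}\label{prop:oracle}
Let $\kappa\ge\Lambda$ and $\eta\le c/\kappa$. Suppose that the estimates formed so far are Hermitian with trace norm at most $\kappa$, and that each player knows its own block of them. The players can simulate the signals \eqref{eq:signal} in an uncoupled way so that, barring failures, a player holding a vector $v$ in its block can compute:
\begin{enumerate}[\upshape(a)]
\item $\hat V_sv$ exactly, in $O(\kappa^2\ell^2n^2N)$ rounds;
\item if $\tr z_s\le\Lambda$, the vector $z_s^{1/2}v$ to within $c(nN)^{-10}\|v\|$, in $O(\kappa^2\ell^4n^2N^2)$ rounds.
\end{enumerate}
Part \textup{(b)} uses only signals of index less than $s$.
\end{proposition}

Here ``simulate'' means that the execution can be coupled with one in which each $\Xi_s$ is drawn in full just after $\hat z_s$ is formed. We analyze the latter execution. An application of part (b) is called a \emph{product}.

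\subsection{Estimating the iterates from few products}
Call $\Phi$ a \emph{payoff map} if it is the restriction to one block of $F$ or of $M\mapsto\ip{V(0)}M$, extended complex-linearly to all $n\times n$ matrices. The next lemma is the only place where the upper bound distinguishes quantum games.

\begin{lemma}[Deflation]\label{lem:deflate}
Let $m\le N$, $\log r\lesssim\ell$ and $a,b\ge1/N$. For $t\le m$, let $A_t,B_t\in\C^{n\times r}$ satisfy $\|A_t\|_F^2\le a$ and $\|B_t\|_F^2\le b$, and let $g_t\in\C^n$ be independent Gaussian vectors. The following holds typically. Let $(f_i)$ be any orthonormal family in $\C^r$ whose projector $Q$ satisfies $\|QA_t^\dagger g_t\|,\|QB_t^\dagger g_t\|\le1/N$ for all $t$. Then, for every payoff map $\Phi$, the matrices $E_{ij}=\Phi(\sum_tA_tf_if_j^\dagger B_t^\dagger)$ satisfy
\[
\Bigl\|\sum_{i,j}\bigl(E_{ij}^\dagger E_{ij}+E_{ij}E_{ij}^\dagger\bigr)\Bigr\|\lesssim q\,\ell\,m\,ab .
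\]
\end{lemma}

We apply the lemma along a tree with root $1$. For $2\le t\le N$, let $m_t$ be the largest power of two dividing $t-1$, and let the parent of $t$ be $t-m_t$. The parent of $t+1/2$ is $t$, and $m_{t+1/2}=1$. Let $\anc(s)$ consist of $s$ and its ancestors, excluding the root. Each path has at most $L+1$ elements, and each index $e$ lies on at most $2m_e$ paths. If $e^-$ is the parent of $e$, put
\[
A_e=z_e^{1/2}-z_{e^-}^{1/2},\qquad B_e=z_e^{1/2}+z_{e^-}^{1/2},\qquad\text{so that}\quad z_s=z_1+\sum_{e\in\anc(s)}\Re(A_eB_e).
\]
We take $\hat z_1=z_1$. On reaching $s>1$, each player does the following in its own block.
\begin{enumerate}[\bfseries Step 1.]
\item Draw $m_s$ Gaussian vectors $g$ and compute $A_sg$ and $B_sg$. Let $P_s$ be the projector onto the span of the computed vectors, and let $Q_s=I-P_s$. Compute and store $A_sP_s$ and $B_sP_s$.
\item For each $e\in\anc(s)$, draw $q$ fresh Gaussian vectors $g_{e,i}$, and compute
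\begin{equation}\label{eq:estimator}
\hat z_s=z_1+\sum_{e\in\anc(s)}\Re\Bigl[A_eP_eB_e+\frac1q\sum_{i=1}^q(A_eQ_eg_{e,i})(B_eQ_eg_{e,i})^\dagger\Bigr].
\end{equation}
\end{enumerate}
Since $\sum_sm_s=O(NL)$, the whole run uses $O(qNL)$ products. Let $\cF_s$ be the history just before Step 2 at index $s$.

\begin{proposition}\label{prop:signal}
Let $\kappa=C\ell^4$ and $\eta\le c/\kappa$. Stop the method at the first failure, or on reaching an integer that is not stable. The signals formed up to then can be written as $\hat V_s=V(z_s)+\zeta_s+\beta_s$, where
\[
\E[\zeta_s\mid\cF_s]=0,\qquad\E[\zeta_s^2\mid\cF_s]\preceq\sigma_s^2I,\qquad\sum_s\sigma_s^2\le\kappa,\qquad\tr z_s\le\Lambda,
\]
and $\sigma_s$ is $\cF_s$-measurable. Barring failures, $\|\hat z_s\|_1,\|\hat V_s\|,\|\zeta_s\|\le\kappa$ and $\|\beta_s\|\le1/N$.
\end{proposition}

In a quantum game, the signals therefore have average variance $\tO(1/N)$, although each costs only $O(\log N)$ products on average.

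\subsection{Returning a feasible profile}
The players know $\bar z$ only through products, and the average of the estimates \eqref{eq:estimator} need not be positive semidefinite. A separate rounding step deals with this. It repeatedly halves a sketching matrix, using Lemma~\ref{lem:deflate} to decide which directions to preserve.

\begin{proposition}\label{prop:round}
Suppose that the run ends without failure and that all $t\le N+1$ are stable. Using $\tO(qN)$ further products, each player can compute its block of a matrix $z^{\rm out}\succeq0$ such that, barring failures,
$\Err(z^{\rm out})\le\Err(\bar z)+\tO(1/N)$.
\end{proposition}

\section{Bandit learning at the minimax rate}\label{sec:rates}

\subsection{The upper bound}
The complete algorithm runs \eqref{eq:step}--\eqref{eq:anchor} with the signals \eqref{eq:signal}, the estimates \eqref{eq:estimator} and the step size $\eta=c/(\kappa^3\ell)$. It then applies Proposition~\ref{prop:round} and returns $(\pi(X^{\rm out}),\pi(Y^{\rm out}))$.

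\begin{theorem}\label{thm:upper}
This algorithm is uncoupled and its expected duality gap is $\tO(1/N)$. It can be implemented in $\tO(d^2N^2\min\{d,N\})$ rounds in a quantum game, and in $\tO(d^2N^2\min\{d,N^2\})$ rounds in a semidefinite game.
\end{theorem}

The guarantee concerns the returned profile when both players follow the algorithm. It is not a regret bound: a player can probe an old signal only because its opponent replays the corresponding states on schedule. This is why the lower bound of \cite{BOS} does not apply.

\subsection{The minimax rate}
Our main result is that Theorem~\ref{thm:upper} is optimal in every regime, up to logarithmic factors.

\begin{theorem}\label{thm:main}
For $d\ge2$ and $T\ge1$, let
\[
r_{\rm Q}=\min\bigl\{1,(d^2/T)^{1/3},(d^3/T)^{1/2}\bigr\},\qquad
r_{\rm S}=\min\bigl\{1,(d^2/T)^{1/4},(d^3/T)^{1/2}\bigr\}.
\]
There are absolute constants $c,C>0$ such that
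\[
c\,r_{\rm Q}\le\mathcal R_{\rm Q}(d,T)\le C\log^C(2dT)\,r_{\rm Q},\qquad
c\,r_{\rm S}\le\mathcal R_{\rm S}(d,T)\le C\log^C(2dT)\,r_{\rm S}.
\]
The upper bounds are attained by uncoupled algorithms.
\end{theorem}

Quantum games thus have three regimes. The worst-case gap stays of constant order until $T\approx d^2$, decays as $T^{-1/3}$ until $T\approx d^5$, and decays as $T^{-1/2}$ afterwards. In semidefinite games, the exponent $1/4$ that appears in \cite{LMBB} is the true one for $d^2\le T\le d^4$.

In the hard games, player 1 is rewarded by a weak hidden observable, and player 2 can punish any state of low rank. A quantum referee can impose a penalty of order $1/k$ on states of rank $k\ll d$ by a swap test. A general bilinear payoff can impose a penalty of order $1/\sqrt k$. This accounts for the factors $1/\varepsilon$ and $1/\varepsilon^2$ in \eqref{eq:main}.

We have not optimized the logarithmic factors. The sharp rates for players of very different dimensions, and for coarse correlated equilibria of general-sum games, are left open.

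\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section*{Appendix}
Appendix~\ref{app:aux} collects general tools. Appendices~\ref{app:mmw}, \ref{app:estimates} and \ref{app:rates} prove the results of the main text in the order in which they were stated.

\section{Auxiliary results}\label{app:aux}

We use the following published results.
\begin{enumerate}[(F1)]
\item \emph{Golden--Thompson.} $\tr e^{A+B}\le\tr(e^Ae^B)$ for Hermitian $A,B$.
\item \emph{Lieb's inequality, in the form given in \cite{Tropp}.} If $H_0$ is a fixed and $H$ a random Hermitian matrix, then $\E\tr\exp(H_0+H)\le\tr\exp(H_0+\log\E e^H)$.
\item \emph{Brascamp--Lieb \cite{BL}.} A probability density proportional to $e^{-\alpha\|x\|^2/2}f(x)$, with $f$ log-concave, has covariance at most $I/\alpha$.
\item \emph{Rational approximation \cite{SSV}, see also \cite{OSV}.} For all large $k$, there is a polynomial $p_k$ of degree at most $k$ with $|e^{-x}-p_k((1+x/k)^{-1})|\le Ck2^{-k}$ for all $x\ge0$.
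\end{enumerate}
We also use two standard Gaussian estimates. Typically $\|Ag\|^2\lesssim\ell\|A\|_F^2$. A GUE matrix of variance $\sigma^2$ has expected norm $O(\sigma)$, and its norm is typically $O(\sigma\sqrt\ell)$.

Let $D(Z',Z)=\tr e^{Z'}-\tr e^Z-\ip{e^Z}{Z'-Z}$.

\begin{lemma}\label{lem:bregman}
We have $D(Z',Z)\ge h(Z,Z')^2$. If $\|Z'-Z\|\le1$, then $D(Z',Z)\le\ip{e^Z}{(Z'-Z)^2}$.
\end{lemma}

\begin{proof}
Let $(a_i,x_i)$ and $(b_j,y_j)$ be the eigenpairs of $Z'$ and $Z$. Expanding in these bases,
\[
D(Z',Z)-h(Z,Z')^2=\sum_{i,j}|x_i^\dagger y_j|^2\,2e^{b_j}\Bigl(e^{(a_i-b_j)/2}-1-\frac{a_i-b_j}2\Bigr)\ge0.
\]
The second claim follows from (F1) and $e^x\le1+x+x^2$ for $x\le1$.
\end{proof}

\begin{lemma}\label{lem:mart}
Fix $b>0$, and write $\E_t$ for the expectation given the past at time $t$.
\begin{enumerate}[\upshape(a)]
\item Let $x_t\ge0$ be adapted, with $\sum_t\E_tx_t\le b$. Typically, either some $x_t>b$ or $\sum_tx_t\lesssim b\ell$.
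\item Let $H_t$ be Hermitian martingale differences of size at most $2n$, with $\E_tH_t^2\preceq v_tI$ for predictable $v_t$ satisfying $\sum_tv_t\le b^2$. Typically, either some $\|H_t\|>b$ or $\max_t\|\sum_{j\le t}H_j\|\lesssim b\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi(x)=\min\{x,1\}$. Since $e^{\chi(x)}\le1+2x$ for $x\ge0$, the process $\exp\sum_{j\le t}(\chi(x_j/b)-2\E_jx_j/b)$ is a supermartingale. Since $e^{\chi(x)}\le1+x+x^2$ for all real $x$, (F1) shows that
\[
\exp\Bigl(-\sum_{j\le t}v_j/b^2\Bigr)\tr\exp\Bigl(\sum_{j\le t}\chi(\pm H_j/b)\Bigr)
\]
is a supermartingale for either sign. Apply the maximal inequality for nonnegative supermartingales.
\end{proof}

\begin{lemma}\label{lem:haar}
Let $\Omega$ be a Haar unitary of size $k$, let $E_{ij}$ be fixed square matrices, and let $v=\|\sum_{i,j}(E_{ij}^\dagger E_{ij}+E_{ij}E_{ij}^\dagger)\|$. For every Hermitian $H_0$,
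\[
\E\tr\exp\Bigl(H_0+\Re\sum_{i,j}\Omega_{ij}E_{ij}\Bigr)\le e^{v/k}\tr e^{H_0}.
\]
\end{lemma}

\begin{proof}
We use the Gaussian comparison of \cite{MP}. A $k\times k$ matrix with independent standard complex Gaussian entries has polar decomposition $\Gamma=\Omega|\Gamma|$, with $\Omega$ Haar and independent of $|\Gamma|$. Moreover $\E|\Gamma|=(\E x)I$, where $x$ is a uniformly chosen singular value. As $\E x^2=k$ and $\E x^4=2k^2$, H\"older's inequality gives $\E x\ge\sqrt{k/2}$.

Since $\Omega=\E[\Gamma\mid\Omega]/\E x$ and $\tr\exp$ is convex, replacing $\Omega$ by $\Gamma/\E x$ can only increase the left-hand side. The random term then becomes a series $\sum_a\xi_aH_a$ with independent $\xi_a\sim\mathcal N(0,1)$ and $\sum_aH_a^2\preceq vI/(2k)$. Apply (F2) to each term, using $\log\E e^{\xi_aH_a}=H_a^2/2$.
\end{proof}

\section{Omitted proofs from Sections~\ref{sec:setup} and \ref{sec:mmw}}\label{app:mmw}

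\begin{proof}[Proof of Lemma~\ref{lem:conic}]
(a) By \eqref{eq:V}, $\ip{V(0)}{z'}=u(X'^\circ,I/d)-u(I/d,Y'^\circ)-\lambda'-\mu'$, and
\[
\ip{F(z)}{z'}=u(X'^\circ,Y^\circ)-u(X^\circ,Y'^\circ)+(\lambda'\tr X-\lambda\tr X')+(\mu'\tr Y-\mu\tr Y').
\]
The latter form is antisymmetric. The bounds follow from $\|M^\circ\|_1\le2\|M\|_1$ and $\|X\|_1+|\lambda|+\|Y\|_1+|\mu|\le\|z\|_1$.

(b) We have $u(X^\circ,Y^\circ)=\tr[\widetilde W(X\otimes Y)]$, where $\widetilde W$ is a signed sum of $W$, its two normalized partial traces tensored with $I$, and its normalized trace times $I$. Thus $\|\widetilde W\|\le4$. Split $\C^{2n}$ into the four subspaces carrying $X,\lambda,Y,\mu$. The form above equals $\tr[K(z\otimes z')]$, where $K$ is block diagonal with respect to the sixteen tensor products of these subspaces. Its blocks are $0$, $\pm I$ and, up to swapping the factors, $\pm\widetilde W$.

(c) Let $(X^*,Y^*)$ be an equilibrium with value $v$. Put $\lambda^*=v-u(I/d,Y^*)$ and $\mu^*=u(X^*,I/d)-v$. Both lie in $[0,2]$, so $z^*=X^*\oplus\lambda^*\oplus Y^*\oplus\mu^*\in\cP$. For $z\succeq0$,
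\[
\ip{V(z^*)}z=\bigl(u(X,Y^*)-v\tr X\bigr)+\bigl(v\tr Y-u(X^*,Y)\bigr)\le0,
\]
with equality at $z=z^*$. Now use (a).

(d) For $p=X'\oplus\lambda'\oplus Y'\oplus\mu'$ with $X',Y'\in\cX$,
\[
\ip{V(p)}{p-z}=u(X',I/d+Y^\circ)-u(I/d+X^\circ,Y')+\lambda'(\tr X-1)+\mu'(\tr Y-1).
\]
We have $\|I/d+X^\circ-\pi(X)\|_1\le2(\tr X-1)_+$, and likewise for $Y$. Maximize over $X',Y'$ and over $\lambda',\mu'\in\{0,2\}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Let $\Psi(Z)=\tr e^Z-\ip pZ$. Since $\ip pZ\le6\max\{0,\log\tr e^Z\}$ and $6\log x\le x/2+9$,
\begin{equation}\label{eq:Psi}
\Psi(Z)\ge\tfrac12\tr e^Z-9,\qquad\Psi(Z_1)\le1+6\log(2n)\le7\ell .
\end{equation}

\para{Step 1: One mirror-prox step}
Fix $j<t$. Drop the index $j$, and mark the index $j+1/2$ by a prime. Put $Z^+=Z+\eta\hat V'$, $h=h(Z,Z')$ and $x=\ip z{\zeta^2}+\ip{z'}{\zeta'^2}$. The definition of $D$ gives
\begin{equation}\label{eq:three}
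\Psi(Z^+)-\Psi(Z)=\eta\ip{\hat V'}{z'-p}+D(Z^+,Z')-D(Z,Z').
\end{equation}
The difference $Z^+-Z'=\eta(F(z'-z)+\zeta'-\zeta+\beta'-\beta)$ has norm at most $2\eta\kappa\le1$. We have $\|z'-z\|_1\le2\sqrt\Lambda\,h$, and
\[
\ip{z'}{\zeta^2}=\|\zeta z'^{1/2}\|_F^2\le2\ip z{\zeta^2}+2\kappa^2h^2 .
\]
Lemma~\ref{lem:bregman} and $\eta\le c/\kappa$ therefore yield
\[
D(Z^+,Z')\le C\eta^2\bigl(\kappa^2h^2+x+\kappa/N^2\bigr)\le\tfrac14h^2+C\eta^2x+\tfrac1{4N}.
\]
The same lemma gives $D(Z,Z')\ge h^2$ and $\Mov_{\{j\}}=h^2+h(Z,Z^+)^2\le3h^2+2D(Z^+,Z')$. Finally, $\eta|\ip{\beta'}{z'-p}|\le1/(2N)$. Substituting in \eqref{eq:three},
\begin{equation}\label{eq:leaf}
\Psi(Z^+)-\Psi(Z)+\tfrac16\Mov_{\{j\}}\le\delta_j:=\eta\ip{V(z')+\zeta'}{z'-p}+C\eta^2x+\tfrac1N .
\end{equation}

\para{Step 2: Anchoring}
Let $\Delta_J=\Psi(Z_J^+)-\Psi(Z_J^-)$. If $J$ has halves $J_0,J_1$, then $Z_J^+=\theta Z_J^-+(1-\theta)Z_{J_1}^+$. Hence
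\[
\theta\Psi(Z_J^-)+(1-\theta)\Psi(Z_{J_1}^+)-\Psi(Z_J^+)=\theta D(Z_J^-,Z_J^+)+(1-\theta)D(Z_{J_1}^+,Z_J^+).
\]
By Lemma~\ref{lem:bregman}, $\Delta_J\le(1-\theta)(\Delta_{J_0}+\Delta_{J_1})-\theta h(Z_J^-,Z_J^+)^2$. Induction from \eqref{eq:leaf} gives
\[
\Delta_J\le(1-\theta)^{\log_2|J|}\Bigl(\sum_{j\in J}\delta_j-\frac\theta6\Mov_J\Bigr).
\]
Sum over the maximal dyadic subintervals of $[1,t-1]$. The left-hand sides telescope to $\Psi(Z_t)-\Psi(Z_1)$. The claim follows from $(1-\theta)^L\ge1/4$ and \eqref{eq:Psi}.
\end{proof}

\section{Omitted proofs from Section~\ref{sec:estimates}}\label{app:estimates}

\begin{proof}[Proof of Proposition~\ref{prop:oracle}]
We describe the procedure for player 1. The players take turns in this role.

\para{Step 1: Unbiased scalars and rough multiplication}
Let $\|\hat z\|_1\le\kappa$, and let $M$ be a Hermitian matrix in the first block with $\|M\|_1\le1$ and leading submatrix $X'$. The only term of $\ip{V(\hat z)}M$ unknown to player 1 is $u(X'^\circ,I/d+\hat Y^\circ)$.

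A traceless Hermitian matrix $H=H_+-H_-$ with $\|H\|_1\le2a$ equals $a(S_+-S_-)$ for the states $S_\pm=H_\pm/a+(1-\tr H_\pm/a)I/d$. Player 1 decomposes $X'^\circ$ in this way with $a=1$, and player 2 decomposes $\hat Y^\circ$ with $a=\kappa$. In six rounds, player 1 plays each of its two states against $I/d$ and against the two states of player 2. A fixed linear combination of the payoffs, plus the known terms, is an unbiased estimate of $\ip{V(\hat z)}M$ bounded by $8\kappa$. Player 2 need not know $M$.

For unit vectors $f,v$, the real and imaginary parts of $f^\dagger V(\hat z)v$ are of the form $\ip{V(\hat z)}M$. Average $n$ estimates for each real coordinate. In $O(n^2)$ rounds, this gives a \emph{rough multiplication}: an unbiased estimate of $V(\hat z)v$ with mean squared error $O(\kappa^2\|v\|^2)$.

\para{Step 2: Gaussian scalars}
Randomized rounding turns the estimates of Step 1 into independent $\pm1$ coins of mean $\vartheta=\ip{V(\hat z)}M/(8\kappa)$. Draw a real $x$ with density proportional to $e^{-x^2/2+|x|}$, and toss a $\mathrm{Poisson}(2|x|)$ number of coins. Accept $x$ if they all equal its sign, and repeat otherwise. Given $x$, the acceptance probability is $e^{\vartheta x-|x|}$, so the accepted value is exactly $\mathcal N(\vartheta,1)$.

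Each trial succeeds with probability at least $c$, and its number of tosses has exponential tails. So $O(\ell^2)$ tosses typically suffice, and we allot that many. Average $O(\kappa^2nN)$ accepted values, rescale, and add independent Gaussian noise. This yields a Gaussian with mean $\ip{V(\hat z)}M$ and any prescribed variance of at least $1/(2nN)$.

\para{Step 3: Proof of (a)}
Player 1 records its earlier queries to $\hat V_s$ and their answers. By linearity, we may assume that $v$ is a unit vector orthogonal to the span $\mathcal S$ of these queries. Since $\hat V_s$ is Hermitian, the component of $\hat V_sv$ in $\mathcal S$ is already known.

Suppose that $\Xi_s$ had been drawn in full and accessed only by such queries. By unitary invariance and induction on the queries, its compression to $\mathcal S^\perp$ keeps its original Gaussian law given everything the players have seen. So, in an orthonormal basis of $\mathcal S^\perp$ starting with $v$, the remaining real coordinates of $\hat V_sv$ are conditionally independent Gaussians. Their means are the coordinates of $V(\hat z_s)v$. The real number $v^\dagger\hat V_sv$ has variance $1/(nN)$, and the others have variance $1/(2nN)$. Step 2 samples from exactly this law in $O(\kappa^2\ell^2n^2N)$ rounds. The two executions can thus be coupled until a sampler exceeds its allotment.

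\para{Step 4: Linear systems}
Let $s>1$; the case $s=1$ is trivial. By \eqref{eq:step} and \eqref{eq:weights}, $Z_s=Z_1+\sum_ec_e\hat V_e$ with at most $N$ deterministic coefficients $c_e\in(0,\eta]$. Let $a=\sum_ec_e$ and
\[
\widetilde Z=Z_1+aV\Bigl(\frac1a\sum_ec_e\hat z_e\Bigr).
\]
The blocks of $Z_s-\widetilde Z=\sum_ec_e\Xi_e$ are GUE of variance at most $\eta^2$. So typically $\|Z_s-\widetilde Z\|\le1/5$.

For an integer $k\ge1$, let $H=I+((\log\Lambda)I-Z_s)/(2k)$, and define $\widetilde H$ from $\widetilde Z$ in the same way. Then $H\succeq I$, $\|H-\widetilde H\|\le1/5$ and $\widetilde H\succeq\frac45I$. With $\nu=C(N+\ell)$, we have $\|\widetilde H\|\le\nu$, and one rough multiplication gives an unbiased estimate of $\widetilde Hy$ with mean squared error at most $\nu^2\|y\|^2$.

We solve $Hx=v$ by iterative refinement from $x=0$. Let $\delta=H^{-1}v-x$ be the current error. Compute the residual $b=v-Hx=H\delta$ exactly by (a). The vector $y^*=\widetilde H^{-1}b$ satisfies
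\[
\|y^*-\delta\|=\|\widetilde H^{-1}(H-\widetilde H)\delta\|\le\|\delta\|/4.
\]
Approximate it by the iteration $y\leftarrow y-\gamma(\widetilde Hy-b)$ from $y=0$, with $\gamma=1/(100\nu^2)$ and a fresh rough multiplication each time. Using $\|y\|^2\le2\|y-y^*\|^2+2\|y^*\|^2$, one iteration gives
\[
\E\|y_{\rm new}-y^*\|^2\le(1-\gamma)\E\|y-y^*\|^2+2\gamma^2\nu^2\|y^*\|^2 .
\]
After $\lceil4/\gamma\rceil$ iterations, $\E\|y-y^*\|^2\le\|y^*\|^2/25$. Replacing $x$ by $x+y$ therefore multiplies the root-mean-square error by at most $\frac14+\frac15\cdot\frac54=\frac12$.

By Markov's inequality, $O(\ell)$ refinements typically give an error of at most $e^{-C\ell}\|v\|$, for any prescribed constant $C$. Each refinement takes $O(\kappa^2\ell^2n^2N^2)$ rounds.

\para{Step 5: Proof of (b)}
By (F4), $\|z_s^{1/2}-\sqrt\Lambda\,p_k(H^{-1})\|\le C\sqrt\Lambda\,k2^{-k}$, which is small enough for some $k=O(\ell)$. Since $p_k$ is bounded by an absolute constant on $[0,1]$, its coefficients are at most $e^{O(k)}$. Since $\|H^{-1}\|\le1$, it suffices to compute $H^{-1}v,\dots,H^{-k}v$ successively by Step 4.

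Finally, pad every subroutine with dummy rounds and queries to a fixed length. The round number then determines which estimate, or which weighted average of estimates, is being probed. This is all that player 2 needs to know, so the procedure is uncoupled.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:deflate}]
In every game, $\|\Phi(M)\|\le8\|M\|_1$ for complex $M$. Hence
\[
\|E_{ij}\|^2\le64\Bigl(\sum_t\|A_tf_i\|^2\Bigr)\Bigl(\sum_t\|B_tf_j\|^2\Bigr).
\]
The sum over $i,j$ is at most $64m^2ab$, which proves the claim when $q=N$.

Now consider a quantum game. Put $v_t=B_t^\dagger g_t$ and $\Sigma_t=B_t^\dagger B_t$. Then $\E v_tv_t^\dagger=\Sigma_t$ and $\E(v_tv_t^\dagger)^2=(\tr\Sigma_t)\Sigma_t+\Sigma_t^2\preceq2b\Sigma_t$. From $e^{-x}\le1-x+x^2/2$ for $x\ge0$, and $\log M\preceq M-I$, we get
\[
\log\E\exp\bigl(-v_tv_t^\dagger/(2b)\bigr)\preceq-\Sigma_t/(4b).
\]
By (F2), $\E\tr\exp\sum_t(\Sigma_t/(4b)-v_tv_t^\dagger/(2b))\le r$. So typically $\sum_t\Sigma_t\preceq2\sum_tv_tv_t^\dagger+Cb\ell I$. Since $\sum_t\|Qv_t\|^2\le1/N\le b$, it follows that
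\begin{equation}\label{eq:deflated}
\Bigl\|\sum_tQB_t^\dagger B_tQ\Bigr\|\lesssim b\ell .
\end{equation}

By Lemma~\ref{lem:conic}, every payoff map has the form $\Phi(xy^\dagger)=(y^\dagger\otimes I)K(x\otimes I)$ with $\|K\|\le4$. For a unit vector $\xi$, summing over $j$ first gives
\[
\sum_{i,j}\|E_{ij}\xi\|^2=\sum_i\Bigl\|\sum_t(QB_t^\dagger\otimes I)K(A_tf_i\otimes\xi)\Bigr\|^2
\le16\Bigl\|\sum_tQB_t^\dagger B_tQ\Bigr\|\sum_{i,t}\|A_tf_i\|^2 .
\]
By \eqref{eq:deflated}, this is $O(\ell mab)$, which bounds $\sum E_{ij}^\dagger E_{ij}$. Since $\Phi(M)^\dagger=\Phi(M^\dagger)$, exchanging $A$ and $B$ bounds $\sum E_{ij}E_{ij}^\dagger$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:signal}]
Let $\tilde z_s$ be the value of \eqref{eq:estimator} with the same projectors and Gaussian vectors, but with exact products. Put
\[
\zeta_s=F(\tilde z_s-z_s)+\Xi_s,\qquad\beta_s=F(\hat z_s-\tilde z_s).
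\]
Since $\E gg^\dagger=I$, we have $\E[\zeta_s\mid\cF_s]=0$.

\para{Norms}
Suppose that $\tr z_e\le\Lambda$ for all $e\le s$. Then Proposition~\ref{prop:oracle}(b) applies, and $\|A_e\|_F^2,\|B_e\|_F^2\le4\Lambda$. Typically, each of the at most $L+1$ terms in $\tilde z_s$ has trace norm $O(\ell\Lambda)$, and each Gaussian vector has squared norm $O(n\ell)$. The precision of the products then gives $\|\hat z_s-\tilde z_s\|_1\le1/(4N)$. Thus $\|\beta_s\|\le1/N$, and $\|\hat z_s\|_1$, $\|\hat V_s\|$ and $\|\zeta_s\|$ are typically $O(\ell^3)$. The trace hypothesis follows by induction: a stable $t$ has $\tr z_t\le\Lambda/2$, and then $\tr z_{t+1/2}\le e^{\eta\kappa}\tr z_t\le\Lambda$.

\para{Variance}
Fix $e$ and a block. Apply Lemma~\ref{lem:deflate} to $m_e$ copies of the pair $(A_e,B_e)$, with $a=\|A_e\|_F^2+1/N$ and $b=4\Lambda$. Its hypothesis holds for $Q_e$, because $Q_e$ annihilates the computed vectors and these are within $1/N$ of the exact ones. With $(f_i)$ an orthonormal basis of the range of $Q_e$, one Gaussian vector contributes the centered term
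\[
F\bigl(\Re[A_eQ_e(gg^\dagger-I)Q_eB_e]\bigr)=\frac1{m_e}\Re\sum_{i,j}\bigl(f_i^\dagger(gg^\dagger-I)f_j\bigr)E_{ij}.
\]
The scalar coefficients are orthonormal in $L^2$, and $(\Re M)^2\preceq\frac12(M^\dagger M+MM^\dagger)$. So this term has second moment at most $(Cq\ell ab/m_e)I$. Averaging $q$ copies removes the factor $q$. Different $e$, different blocks and $\Xi_s$ contribute independently given $\cF_s$, so we may take
\[
\sigma_s^2=\frac1N+C\ell^2\sum_{e\in\anc(s)}\frac{h(Z_{e^-},Z_e)^2+1/N}{m_e}.
\]

Let $t\le N$ be the last stable integer reached. For an integer $2\le e\le t$, the pair $(Z_{e^-},Z_e)$ equals $(Z_J^-,Z_J^+)$ for the dyadic interval $J=[e-m_e,e-1]$. Hence the terms $h(Z_{e^-},Z_e)^2$ with $e\le t$ are distinct terms of $\Mov_{<t}=O(\ell^2)$. The term with $e=t+1/2$, if present, is at most $4\Lambda$. Each $e$ lies on at most $2m_e$ paths, so $\sum_s\sigma_s^2\lesssim\ell^4$.
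\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
Condition on the run, work in one block, and write $R_t=z_{t+1/2}^{1/2}$. If $t\in J$, the path from $t+1/2$ up to $\min J$ has at most $L+1$ edges, all counted in $\Mov_J$. Therefore
\begin{equation}\label{eq:osc}
\|R_t-R_{t'}\|_F^2\le4(L+1)\Mov_J\quad(t,t'\in J),\qquad\sum_J\Mov_J\le(L+1)\Mov_{[1,N]}=\tO(1).
\end{equation}

\para{Step 1: Splitting a sketch}
A \emph{split} takes a matrix $G\in\C^{n\times r}$ and $m$ pairs $(A_t,B_t)$ of Hermitian matrices. Let $k=\lceil\max\{r/2,qm\ell^3\}\rceil$, and pad $G$ with zero columns to width $2m+2k$. Draw Gaussian vectors $g_t$ and compute the $2m$ vectors $G^\dagger A_tg_t$ and $G^\dagger B_tg_t$. Choose an orthonormal family $f_1,\dots,f_{2k}$ orthogonal to the computed vectors. Then draw a Haar unitary $\Omega$ of size $k$, and put
\[
S=2\Re\sum_{i,j\le k}\Omega_{ij}f_if_{k+j}^\dagger .
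\]
The nonzero eigenvalues of $S$ are $\pm1$, each with multiplicity $k$. So there are matrices $G_\pm$ with $2m+k\le r/2+O(qm\ell^3)$ columns such that $G_\pm G_\pm^\dagger=G(I\pm S)G^\dagger$. The split returns these.

\para{Step 2: The procedure}
Start from $G=I$. Perform $\lceil\log_2n\rceil$ preliminary splits with the $N$ pairs $(R_t,R_t)$, each time keeping only $G_+$. Call the result $G_{[1,N]}$; it has $O(qN\ell^3)$ columns.

Next, go down the dyadic tree. If $J$ has halves $J_0,J_1$ of length $m$, split $G_J$ with the pairs $(R_t-R_{t+m},R_t+R_{t+m})$, $t\in J_0$. Set $G_{J_0}=G_+$ and $G_{J_1}=G_-$. The number of columns of $G_J$, divided by $|J|$, grows by $O(q\ell^3)$ per level. So each $G_{\{t\}}$ has $O(q\ell^4)$ columns. Finally, compute the matrices $R_tG_{\{t\}}$ and return
\[
z^{\rm out}=\frac1N\sum_t(R_tG_{\{t\}})(R_tG_{\{t\}})^\dagger\succeq0 .
\]
The procedure uses $\tO(qN)$ products.

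\para{Step 3: Frobenius norms are preserved}
Let $A$ be any of the matrices $I$, $R_t$ or $R_t\pm R_{t'}$. A split changes $\|AG\|_F^2$ by $\pm\tr(SG^\dagger A^2G)$. By the scalar case of Lemma~\ref{lem:haar}, this change is sub-Gaussian with variance proxy $O(\|G^\dagger A^2G\|_F^2/k)=O(\|AG\|_F^4/\ell^3)$. So it is typically $O(\|AG\|_F^2/\ell)$. Every sketch arises from $O(\ell)$ splits, and hence $\|AG\|_F^2\lesssim\|A\|_F^2$ throughout.

In particular $\|G\|_F^2\lesssim n$. So the errors in the products are within the tolerance of Lemma~\ref{lem:deflate}, and those in the final products change $z^{\rm out}$ by at most $1/N$ in trace norm. We may therefore treat the final products as exact.

\para{Step 4: The rounding error}
For Hermitian $R,R',M$, we have $RMR-R'MR'=\Re[(R-R')M(R+R')]$. Telescoping over the splits gives
\[
N(z^{\rm out}-\bar z)=\sum_{\text{splits}}\Re\sum_tA_tGSG^\dagger B_t .
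\]
Fix a payoff map $\Phi$ and a split. Let $E_{ij}$ be as in Lemma~\ref{lem:deflate} for the pairs $(A_tG,B_tG)$. The image under $\Phi$ of this split's term is
\[
\Re\sum_{i,j\le k}\Omega_{ij}\bigl(E_{i,k+j}+E_{k+j,i}^\dagger\bigr).
\]
By Lemma~\ref{lem:deflate}, its parameter in Lemma~\ref{lem:haar} satisfies $v/k\lesssim q\ell mab/k\le ab$.

By Step 3 and \eqref{eq:osc}, we may take $a,b\lesssim\ell$ for the $O(\ell)$ preliminary splits. For the split at $J$, we may take $a\lesssim L\Mov_J+1/N$ and $b\lesssim\ell$. The sum of $v/k$ over all splits is thus $\tO(1)$.

Apply Lemma~\ref{lem:haar} conditionally to each split in turn, stopping at the first failure. For either sign, the expected trace exponential of the stopped sum is at most $2n\exp(\tO(1))$. By Markov's inequality, barring failures, $N\|\Phi(z^{\rm out}-\bar z)\|=\tO(1)$. This holds for both blocks and both payoff maps. By Lemma~\ref{lem:conic}(a),
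\[
\Err(z^{\rm out})-\Err(\bar z)\le|\ip{V(0)}{z^{\rm out}-\bar z}|+6\|F(z^{\rm out}-\bar z)\|=\tO(1/N).\qedhere
\]
\end{proof}

\section{Omitted proofs from Section~\ref{sec:rates}}\label{app:rates}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Stop the method as in Proposition~\ref{prop:signal}, and set $\zeta_s=0$ afterwards. Apply Lemma~\ref{lem:mart} with $b=\kappa^3$: part (a) to $\ip{z_s}{\zeta_s^2}$, and part (b) to $\zeta_{t+1/2}$ and to $\ip{\zeta_{t+1/2}}{z_{t+1/2}}$. The hypotheses follow from Proposition~\ref{prop:signal} and $\ip\zeta z^2\le(\tr z)\ip z{\zeta^2}$. Barring failures,
\[
\sum_s\ip{z_s}{\zeta_s^2}\lesssim\kappa^3\ell,\qquad
\max_t\max_{p\in\cP}\Bigl|\sum_{j\le t}\ip{\zeta_{j+1/2}}{z_{j+1/2}-p}\Bigr|\lesssim\kappa^3\ell .
\]
The weights $\alpha_{j,t}$ are monotone in $j$ and lie in $[0,1]$. By summation by parts, inserting them at most doubles the second bound.

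Assume that there is no failure. Let $\tau$ be the first integer that is not stable, or $N+1$ if there is none. With $\eta=c/(\kappa^3\ell)$, Lemma~\ref{lem:energy} gives, for all $p\in\cP$,
\begin{equation}\label{eq:final}
\frac{\tr z_\tau}2+\frac{\Mov_{<\tau}}{24L}\le18\ell+\eta\sum_{j<\tau}\alpha_{j,\tau}\ip{V(z_{j+1/2})}{z_{j+1/2}-p}.
\end{equation}
Taking $p=z^*$ shows that $\tau$ is stable. So $\tau=N+1$, and all integers up to $N+1$ are stable.

The weights in \eqref{eq:final} are now equal and at least $1/4$, and its left-hand side is nonnegative. By Lemma~\ref{lem:conic}(a), $\Err(\bar z)\le72\ell/(\eta N)=\tO(1/N)$. Proposition~\ref{prop:round} and Lemma~\ref{lem:conic}(d) give the same bound for the duality gap of the output. Failures have probability $O(1/N)$ and the gap never exceeds $2$, so the bound holds in expectation.

The algorithm uses $\tO(qN)$ products. By Proposition~\ref{prop:oracle}(b), these take $\tO(qd^2N^3)$ rounds. Alternatively, the players can reveal each of the $2N$ signals in full by applying Proposition~\ref{prop:oracle}(a) to $n$ basis vectors. This takes $\tO(d^3N^2)$ rounds, and products then need no further play.
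\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the upper bounds, apply Theorem~\ref{thm:upper} with the largest $N$ that fits in $T$ rounds. If $N=4$ does not fit, return any profile. We turn to the lower bounds.

\para{Step 1: The hard games}
Let $\mathbb H_0$ be the Euclidean space of traceless Hermitian $d\times d$ matrices. Draw $H\in\mathbb H_0$ with density proportional to
\[
\exp\bigl(-C_0d\|H\|_F^2/2\bigr)\,\mathbf 1\{\|H\|\le1\}.
\]
Without the constraint, $H$ would be the traceless part of a GUE matrix of variance $1/C_0$. Choose the absolute constant $C_0\ge1$ so that the constraint has probability at least $0.99$ under that law. Under that law, $\|H\|_F^2$ has mean $(d^2-1)/(C_0d)$, and its second moment is at most three times its squared mean. By Cauchy--Schwarz, the constrained law satisfies $\E\|H\|_F^2\ge c_0d$ for an absolute $c_0>0$. By symmetry, $\E H=0$.

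Let $\gamma\in(0,1]$. Let $\Theta$ be a fixed linear map from $\mathbb H_0$ to Hermitian matrices, with $|\ip{\Theta X^\circ}Y|\le1$ for all states $X,Y$. Consider the game with payoffs $\pm1$ and mean
\[
u_H(X,Y)=\tfrac14\bigl(\gamma\ip HX-\ip{\Theta X^\circ}Y\bigr)\in[-\tfrac12,\tfrac12].
\]
It suffices to bound the expected gap under this prior for deterministic algorithms.

\para{Step 2: The posterior mean moves slowly}
Let $(X_t,Y_t)$ be the profile played in round $t$, and $U_t$ the payoff. The likelihood is proportional to $\prod_t(1+U_tu_H(X_t,Y_t))$, which is log-concave in $H$. By (F3), the posterior covariance operator $\Sigma_t$ has norm at most $1/d$ after every history. Let $M_t$ be the posterior mean. Bayes' rule gives
\[
M_t-M_{t-1}=\frac{\gamma U_t}4\cdot\frac{\Sigma_{t-1}X_t^\circ}{1+U_t\,u_{M_{t-1}}(X_t,Y_t)} .
\]
The denominator is at least $1/2$ and $\|X_t^\circ\|_F\le1$, so $\|M_t-M_{t-1}\|_F\le\gamma/d$. Martingale increments are orthogonal. Hence $M=M_T$ satisfies
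\begin{equation}\label{eq:M}
\E\|M\|_F^2\le T\gamma^2/d^2,\qquad\|M\|\le1 .
\end{equation}

\para{Step 3: A profitable deviation}
Let $(X,Y)$ be the output. Consider the deviation $X'=(I+(H-M)/2)/d$, which is a state because $H-M$ is traceless and $\|H-M\|\le2$. Its posterior mean is $I/d$, so $\E\ip{\Theta X'^\circ}Y=0$. Moreover,
\[
\E\ip H{X'}=\frac{\E\|H\|_F^2-\E\|M\|_F^2}{2d},\qquad\E\ip HX=\E\ip M{X^\circ}.
\]
Since $\Gap(X,Y)\ge u_H(X',Y)-\min_{Y'}u_H(X,Y')$, we obtain
\begin{equation}\label{eq:lower}
4\,\E\Gap(X,Y)\ge\frac\gamma2\Bigl(c_0-\frac{T\gamma^2}{d^3}\Bigr)-\E\Delta,\qquad
\Delta=\gamma\ip M{X^\circ}-\lambda_{\max}(\Theta X^\circ).
\end{equation}

\para{Step 4: Quantum games}
Let $\Theta$ be the identity, so that $\ip{\Theta X^\circ}Y=\tr(XY)-1/d$. The game then has
\[
W=\tfrac14\bigl(\gamma H\otimes I-\mathrm{SWAP}+I/d\bigr),
\]
where $\mathrm{SWAP}$ exchanges the two factors. As $\|W\|\le1$, this is a quantum game. We have $\lambda_{\max}(X^\circ)\ge\ip{X^\circ}X=\|X^\circ\|_F^2$, and so
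\[
\Delta\le\gamma\|M\|_F\|X^\circ\|_F-\|X^\circ\|_F^2\le\gamma^2\|M\|_F^2/4.
\]
By \eqref{eq:M} and \eqref{eq:lower},
\[
4\,\E\Gap(X,Y)\ge\frac\gamma2\Bigl(c_0-\frac{T\gamma^2}{d^3}-\frac{T\gamma^3}{2d^2}\Bigr).
\]
For $\gamma=c\,r_{\rm Q}$, the right-hand side is at least $c_0\gamma/4$. This proves the first lower bound.

\para{Step 5: Semidefinite games}
Let $\Omega$ be a Haar orthogonal transformation of $\mathbb H_0$. For unit vectors $x,y\in\C^d$, concentration on the sphere gives
\[
\mathbb P\bigl(|\ip{\Omega(xx^\dagger)^\circ}{yy^\dagger}|>a\bigr)\le2e^{-(d^2-1)a^2/2}.
\]
Take a $1/8$-net of the unit sphere of $\C^d$ with at most $17^{2d}$ points. By a union bound, some $\Omega$ makes this form $O(d^{-1/2})$ on all pairs of net points. Since $\|xx^\dagger-x'x'^\dagger\|_1\le2\|x-x'\|$, the supremum of $|\ip{\Omega X^\circ}Y|$ over all states is at most twice its maximum over the net.

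Give player 2 dimension $2d$, and put $\Theta A=c_1\sqrt d\,(\Omega A\oplus-\Omega A)$. For a small absolute $c_1$, this map meets the requirement of Step 1, and
\[
\lambda_{\max}(\Theta A)=c_1\sqrt d\,\|\Omega A\|\ge c_1\|A\|_F .
\]
Hence $\Delta\le0$ unless $\|M\|_F>c_1/\gamma$. Also $\Delta\le\gamma\ip MX\le\gamma$ in every case. By \eqref{eq:M} and Markov's inequality, $\E\Delta\le T\gamma^5/(c_1d)^2$. So \eqref{eq:lower} becomes
\[
4\,\E\Gap(X,Y)\ge\frac\gamma2\Bigl(c_0-\frac{T\gamma^2}{d^3}-\frac{2T\gamma^4}{c_1^2d^2}\Bigr),
\]
which is at least $c_0\gamma/4$ for $\gamma=c\,r_{\rm S}$.

It remains to equalize the dimensions. Given $d'\ge4$, let $d=\lfloor d'/2\rfloor$. For $k\in\{d,2d\}$, map a $d'\times d'$ state to its leading $k\times k$ submatrix plus the missing trace times $I/k$. This map is linear and onto the $k\times k$ states. Composing the game with these two maps gives a semidefinite game of dimension $d'$, in which payoffs and gaps are those of the images. This proves the second lower bound for $d'\ge4$. For $d'\in\{2,3\}$, it follows from Step 4, because $r_{\rm S}\lesssim r_{\rm Q}$ in bounded dimension.
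\end{proof}

\begin{thebibliography}{99}
\bibitem{ACFS} P. Auer, N. Cesa-Bianchi, Y. Freund and R. E. Schapire. The nonstochastic multiarmed bandit problem. \emph{SIAM J. Comput.} 32, 2002.
\bibitem{BBN} M. Baes, M. B\"urgisser and A. Nemirovski. A randomized mirror-prox method for solving structured large-scale matrix saddle-point problems. \emph{SIAM J. Optim.} 23, 2013.
\bibitem{BPR} A. Beskos, O. Papaspiliopoulos and G. O. Roberts. Retrospective exact simulation of diffusion sample paths with applications. \emph{Bernoulli} 12, 2006.
\bibitem{BOS} M. Blanchard, D. Ostrovskii and A. Saha. Bandit PCA with minimax optimal regret. arXiv:2607.10936, 2026.
\bibitem{BL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22, 1976.
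\bibitem{BBH} M. Brennan, G. Bresler and W. Huleihel. Reducibility and computational lower bounds for problems with planted sparse structure. \emph{COLT}, 2018.
\bibitem{CPSFJ} T. Chavdarova, M. Pagliardini, S. U. Stich, F. Fleuret and M. Jaggi. Taming GANs with Lookahead-Minmax. \emph{ICLR}, 2021.
\bibitem{DM} P. Dharangutte and C. Musco. Dynamic trace estimation. \emph{NeurIPS}, 2021.
\bibitem{GHJ} D. Garber, E. Hazan, C. Jin, S. M. Kakade, C. Musco, P. Netrapalli and A. Sidford. Faster eigenvector computation via shift-and-invert preconditioning. \emph{ICML}, 2016.
\bibitem{JW} R. Jain and J. Watrous. Parallel approximation of non-interactive zero-sum quantum games. \emph{CCC}, 2009.
\bibitem{KN} W. Kot{\l}owski and G. Neu. Bandit principal component analysis. \emph{COLT}, 2019.
\bibitem{Liu} Z. Liu. Optimal single-copy estimation of quantum state moments: the power of adaptivity. arXiv:2609.37781, 2026.
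\bibitem{LMBB} K. Lotidis, P. Mertikopoulos, N. Bambos and J. Blanchet. Payoff-based learning with matrix multiplicative weights in quantum games. \emph{NeurIPS}, 2023. arXiv:2311.02423.
\bibitem{MZJ} A. Maiti, C. J. Zhang, K. Jamieson, J. H. Morgenstern, I. Panageas and L. J. Ratliff. Efficient uncoupled learning dynamics with $\tilde O(T^{-1/4})$ last-iterate convergence in bilinear saddle-point problems over convex sets under bandit feedback. arXiv:2602.21436, 2026.
\bibitem{MP} M. B. Marcus and G. Pisier. \emph{Random Fourier Series with Applications to Harmonic Analysis}. Princeton University Press, 1981.
\bibitem{MMMW} R. A. Meyer, C. Musco, C. Musco and D. P. Woodruff. Hutch++: Optimal stochastic trace estimation. \emph{SOSA}, 2021.
\bibitem{Nem} A. Nemirovski. Prox-method with rate of convergence $O(1/t)$ for variational inequalities with Lipschitz continuous monotone operators and smooth convex-concave saddle point problems. \emph{SIAM J. Optim.} 15, 2004.
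\bibitem{OSV} L. Orecchia, S. Sachdeva and N. K. Vishnoi. Approximating the exponential, the Lanczos method and an $\tilde O(m)$-time spectral algorithm for balanced separator. \emph{STOC}, 2012.
\bibitem{SSV} E. B. Saff, A. Sch\"onhage and R. S. Varga. Geometric convergence to $e^{-z}$ by rational functions with real poles. \emph{Numer. Math.} 25, 1976.
\bibitem{SZ} Z. Song and R. Zhang. A matrix Lee--Sidford barrier and faster semidefinite programming. arXiv:2611.30757, 2026.
\bibitem{Tropp} J. A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.
\bibitem{VVMPJ} F. Vasconcelos, E.-V. Vlatakis-Gkaragkounis, P. Mertikopoulos, G. Piliouras and M. I. Jordan. A quadratic speedup in finding Nash equilibria of quantum zero-sum games. \emph{Quantum} 9:1737, 2025.
\bibitem{WZZ} D. P. Woodruff, F. Zhang and Q. Zhang. Optimal query complexities for dynamic trace estimation. \emph{NeurIPS}, 2022.
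\bibitem{ZLHB} M. R. Zhang, J. Lucas, G. Hinton and J. Ba. Lookahead optimizer: $k$ steps forward, 1 step back. \emph{NeurIPS}, 2019.
\end{thebibliography}

\end{document}
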